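\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\La}{L^{(\alpha)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Weak uniqueness and density estimates for an SDE with $\alpha$-stable noise, by coupling and barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Kulik's theorem that an SDE with H\"older coefficients and rotationally invariant $\alpha$-stable noise is weakly well posed when $\alpha+\gamma>1$, where $\gamma$ is the H\"older index of the drift. An arbitrary weak solution is coupled with the solution of a mollified equation by reversing the signs of some jumps, and It\^o's formula is applied to a power of the distance. No heat kernel, flow or Kolmogorov equation is needed. We then recover Kulik's estimates for the transition density and its time derivative from one explicit pair of barriers, without a parametrix series.
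\end{abstract}

\section{Introduction}

Consider in $\rd$ the equation
\begin{equation}\label{SDE}
dX_t=b(X_t)\,dt+\sigma(X_{t-})\,dZ_t,
\end{equation}
where $Z$ is a rotationally invariant $\alpha$-stable process, $\sigma$ is scalar and non-degenerate, and the coefficients are H\"older continuous. For Brownian noise such assumptions guarantee weak uniqueness. For $\alpha<1$ they do not: Tanaka, Tsuchiya and Watanabe \cite{TTW} showed that uniqueness can fail if the H\"older index $\gamma$ of $b$ satisfies $\alpha+\gamma<1$. Kulik \cite{Ku} proved that it holds under the \emph{balance condition}
\begin{equation}\label{balance}
\alpha+\gamma>1,
\end{equation}
and described the transition density and its time derivative in small time. He obtained all of this from a parametrix series. That route requires a system of approximate flows, convolution inequalities for the kernels in the series, and a theory of approximate fundamental solutions that links the sum to \eqref{SDE}.

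Our purpose is to prove the same theorems, under the same assumptions, by simpler means. The main point is that weak uniqueness has a direct probabilistic proof. Take any weak solution $X$, and let $Y$ solve the equation with coefficients mollified at scale $\eps$. We drive $Y$ by the noise of $X$ with one change: a jump has its sign reversed if this would nearly close, or nearly double, the gap $X-Y$. The new noise is again $\alpha$-stable, so the law of $Y$ does not depend on which solution $X$ was taken.

Here is why $Y$ stays close to $X$. Let $r=|X-Y|$ and $0<\beta<1$. The reversed jumps occur at a rate of order $r^{-\alpha}$, and they close and double the gap equally often. Since $0^\beta+2^\beta<2$, they decrease $r^\beta$ at speed $r^{\beta-\alpha}$. The drift increases $r^\beta$ at speed at most $r^{\beta-1+\gamma}$, and \eqref{balance} says exactly that this is smaller for small $r$. Below the scale $\eps$ we reverse nothing and lose only a positive power of $\eps$. Hence $Y_t-X_t\to0$ in probability, and the law of $X_t$ is determined.

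The density estimates rest on a second observation. If the usual frozen kernel is multiplied by $e^{V}$ or $e^{-V}$, for an explicit bounded function $V$, it becomes a supersolution or a subsolution of the backward equation. This gives the upper bound, the lower bound and the estimate of the residue at once.

Section~\ref{s2} states the results and discusses earlier work, and Section~\ref{s3} collects standard tools. Weak well-posedness is proved in Sections~\ref{s41}--\ref{s42}, independently of everything that follows them. The rest of Section~\ref{s4} treats the density, and Section~\ref{s5} its time derivative.

\section{Main results}\label{s2}

\subsection{Notation and assumptions}

We write $C_\infty$ for the continuous functions on $\rd$ vanishing at infinity, and $C^2_\infty$ for those whose derivatives up to order two are also in $C_\infty$. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

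Let $\alpha\in(0,2)$ and $\E e^{i(\xi,Z_t)}=e^{-t|\xi|^\alpha}$. The process $Z$ has L\'evy measure $\nu(du)=c_{\alpha,d}|u|^{-d-\alpha}du$ and generator
\[
\La f(x)=\frac12\int D_uf(x)\,\nu(du),\qquad D_uf(x)=f(x+u)+f(x-u)-2f(x).
\]
The density of $Z_t$ is denoted by $g_t$.

The coefficients $b:\rd\to\rd$ and $\sigma:\rd\to\mathbb R$ are Borel, and $a=|\sigma|^\alpha$. Throughout the paper we assume that, for some $\gamma,\eta\in(0,1]$,
\begin{equation}\label{ass}
|b|\le C,\quad |b(x)-b(y)|\le C|x-y|^\gamma,\qquad c\le a\le C,\quad |a(x)-a(y)|\le C|x-y|^\eta,
\end{equation}
and that \eqref{balance} holds. We put
\[
Lf(x)=(b(x),\nabla f(x))+a(x)\La f(x).
\]
A weak solution is a c\`adl\`ag adapted process $X$ satisfying \eqref{SDE} on a filtered probability space on which $Z$ is an $(\F_t)$-L\'evy process. By $\Upsilon(x)$ we denote the set of solutions to $\upsilon_t'=b(\upsilon_t)$, $\upsilon_0=x$. It is non-empty by Peano's theorem.

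\subsection{The main results}

The following statements are Theorems 2.1--2.3 of the 2015 preprint version of \cite{Ku}. The first is the central one.

\begin{thm}\label{t1}
For every initial law, \eqref{SDE} has a weak solution, and its law is unique. The solution is a Markov process, and $P_tf(x)=\E_xf(X_t)$ is a strongly continuous semigroup on $C_\infty$ whose generator extends $(L,C^2_\infty)$.
\end{thm}

For the other two, fix $T>0$ and $\chi\in(0,\alpha\wedge\eta)$, and put
\[
\delta=1+\frac{\gamma-1}{\alpha}>0,\qquad \zeta=\min\Big\{\delta,\chi,\frac\chi\alpha\Big\},\qquad \omega=\max\Big\{1,\frac1\alpha\Big\}.
\]
For $\upsilon\in\Upsilon(x)$ let $\wt p_t(x,y)=g_{a(x)t}(y-\upsilon_t)$. The constants below do not depend on $t\in(0,T]$, $x,y\in\rd$ or $\upsilon\in\Upsilon(x)$.

\begin{thm}\label{t2}
The process $X$ has a transition density $p_t(x,y)$, continuous on $(0,\infty)\times\rd\times\rd$. It satisfies $p_t(x,y)\asymp\wt p_t(x,y)$ and
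\[
|p_t(x,y)-\wt p_t(x,y)|\le C\big(t^\zeta+|y-\upsilon_t|^\chi\wedge1\big)\,\wt p_t(x,y).
\]
\end{thm}

\begin{thm}\label{t3}
The derivative $\prt_tp_t(x,y)$ exists and is continuous on $(0,\infty)\times\rd\times\rd$. Both $|\prt_tp_t(x,y)|$ and $|\prt_t\wt p_t(x,y)|$ are at most $Ct^{-\omega}\wt p_t(x,y)$, and
\[
|\prt_tp_t(x,y)-\prt_t\wt p_t(x,y)|\le Ct^{-\omega}\big(t^\zeta+|y-\upsilon_t|^\chi\wedge1\big)\,\wt p_t(x,y).
\]
\end{thm}

\subsection{Related results: an overview}

The proofs of weak uniqueness known to us in this setting are analytic. One group uses the parametrix \cite{KK,Ku}. The device of Bass and Perkins \cite{BP} allows one to stop after the first term of the series, but one still needs the frozen kernel, bounds on its derivatives and, for $\alpha<1$, control of the flow. A second group solves the Kolmogorov equation by Schauder or Littlewood--Paley estimates; see \cite{CMP,CZZ,LZ} for results of this type under various assumptions.

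Closest to our proof is the work of Zhao \cite{Zh}. It treats $\sigma\equiv1$ and $\alpha<1$, and includes small drifts of the critical regularity $\gamma=1-\alpha$, which we do not consider. Zhao shows that the extremal resolvents over all solutions are viscosity sub- and supersolutions, and compares them by the Ishii--Lions method \cite{IL}. The competition between $r^{\beta-\alpha}$ and $r^{\beta-1+\gamma}$ is already present there. Our argument is a probabilistic counterpart, which needs no viscosity theory and allows any H\"older continuous $\sigma$.

The ingredients of the coupling also have precedents. Reflection couplings go back to \cite{LR}, and smoothing the distance at the origin to \cite{YW}. Jumps that close or double the gap are the idea of the refined basic coupling of Luo and Wang \cite{LuW}. Liang and Wang \cite{LW} used that coupling under \eqref{balance} to prove regularity of the semigroup, assuming that $\sigma$ is Lipschitz and that pathwise uniqueness holds. Proving weak uniqueness by comparing an arbitrary solution with a Lipschitz approximation is the strategy of Kulik and Scheutzow \cite{KS}, who add a control and remove it by a change of measure. Han \cite{Ha} combined this strategy with reflection and a concave function of the distance for the stochastic heat equation. What we add is the observation that for \eqref{SDE} an exact coupling suffices, and that it reaches the whole range \eqref{balance}.

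Density estimates under \eqref{balance} were obtained by the parametrix method in \cite{Ku} and, for unbounded drifts, in \cite{MZ}. We take the frozen kernel and the mollified backward curve from \cite{KK,Ku}, but use none of the results of these papers. Comparison with barriers is classical; we have not seen the particular barriers of Lemma~\ref{barrier} elsewhere.

\section{Preliminaries to the proofs}\label{s3}

\subsection{Tools from stochastic calculus}

We use two standard facts.
\begin{itemize}
\item[(F1)] If $b,\sigma$ are bounded and Lipschitz, then \eqref{SDE} has a pathwise unique strong solution. It is a Markov process whose transition function depends only on $b,\sigma$ \cite[Chapter~6]{Ap}.
\item[(F2)] Let $b_n,\sigma_n$ be continuous and converge uniformly to bounded functions $b,\sigma$. Let $X^n$ be weak solutions of the corresponding equations, with $X_0^n$ converging in law. Then a subsequence of $X^n$ converges in law, in the Skorokhod space, to a weak solution of \eqref{SDE} \cite[Theorem~5.4]{KP}.
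\end{itemize}

Let $N$ be the jump measure of $Z$. For a bounded predictable real function $H_t(z)$, \emph{even in $z$}, put
\[
I^H_t=\int_0^t\!\int H_s(z)\,z\,N(ds,dz),
\]
with the jumps $|z|\le1$ compensated. If $H$ does not depend on $z$, then $I^H=\int H\,dZ$. Let $dW_t=B_t\,dt+dI^H_t$ with $B$ bounded, and let $F\in C^2$ grow at most like $|x|^\beta$ for some $\beta<\alpha$. By It\^o's formula and the symmetry of $\nu$,
\begin{equation}\label{ito}
F(W_t)-\int_0^t\Big[(B_s,\nabla F(W_s))+\frac12\int D_{H_s(z)z}F(W_s)\,\nu(dz)\Big]ds
\quad\text{is a local martingale.}
\end{equation}
The next lemma is a well-known consequence; cf.\ \cite{Ka}.

\begin{lem}\label{noise}
Suppose that $|H_t(z)|=h_t\ge c$ does not depend on $z$. Let $t(u)$ be the inverse of $A_t=\int_0^th_s^\alpha\,ds$. Then $I^H_{t(u)}$, $u\ge0$, is an $(\F_{t(u)})$-L\'evy process with the law of $Z$. In particular, if $H=\pm1$, then $I^H$ is an $(\F_t)$-L\'evy process with the law of $Z$.
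\end{lem}

\begin{proof}
We have $D_{-u}=D_u$. So \eqref{ito} with $F=e^{i(\xi,\cdot)}$ shows that $\exp\{i(\xi,I^H_t)+|\xi|^\alpha A_t\}$ is a local martingale. It is bounded on bounded time intervals. By optional stopping, for $u<v$ the characteristic function of $I^H_{t(v)}-I^H_{t(u)}$ given $\F_{t(u)}$ is $e^{-(v-u)|\xi|^\alpha}$.
\end{proof}

Taking $H_t=\operatorname{sign}\sigma(X_{t-})$, we see that the equations with $\sigma$ and $|\sigma|$ have the same weak solutions $X$. \emph{From now on $\sigma=a^{1/\alpha}$.} This function is bounded, bounded away from zero and $\eta$-H\"older.

Let $b_\eps,\sigma_\eps$ be the convolutions of $b,\sigma$ with a smooth compactly supported mollifier at scale $\eps$, and let $b_0=b$. For $\eps>0$ they are bounded and Lipschitz, $\sigma_\eps\ge c$, and
\begin{equation}\label{moll}
|b_\eps-b|\le C\eps^\gamma,\qquad|\sigma_\eps-\sigma|\le C\eps^\eta,\qquad|\nabla b_\eps|+|\prt_\eps b_\eps|\le C\eps^{\gamma-1}.
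\end{equation}

\subsection{Estimates for the fractional Laplacian}

Put $\langle z\rangle_\eps=(\eps^2+|z|^2)^{1/2}$. Theorem~\ref{t1} uses only part (a) of the following lemma.

\begin{lem}\label{frac}
Write $\rho=\langle z\rangle_\eps$. Let $\lambda<\alpha$, and let $F\in C^2$ satisfy $|F(z)|+\rho^2|\nabla^2F(z)|\le\rho^\lambda$ for all $z$. Then, with $C$ independent of $\eps$:
\begin{itemize}
\item[(a)] if $\lambda>0$, then $\int|D_uF(z)|\,\nu(du)\le C\rho^{\lambda-\alpha}$;
\item[(b)] if $F\ge0$, then $\La F(z)\ge-C\rho^{\lambda-\alpha}$;
\item[(c)] if $\lambda<-d$, then $|\La F(z)|\le C\eps^{\lambda+d}\rho^{-d-\alpha}$.
\end{itemize}
\end{lem}

\begin{proof}
For $|u|\le\rho/2$ we have $\langle z+u\rangle_\eps\asymp\rho$, so $|D_uF(z)|\le C\rho^{\lambda-2}|u|^2$. Hence
\[
\int_{|u|\le\rho/2}|D_uF(z)|\,\nu(du)+|F(z)|\,\nu(|u|>\rho/2)\le C\rho^{\lambda-\alpha}.
\]
It remains to consider $\int_{|u|>\rho/2}F(z+u)\,\nu(du)$. In (a), use $|F(z+u)|\le(3|u|)^\lambda$. In (b), this integral is non-negative. In (c), its modulus is at most $C\rho^{-d-\alpha}\int\langle u\rangle_\eps^\lambda\,du=C\eps^{\lambda+d}\rho^{-d-\alpha}$, and $\rho^{\lambda+d}\le\eps^{\lambda+d}$.
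\end{proof}

For Theorems~\ref{t2} and~\ref{t3} we also need the classical bounds on the stable density. With $\rho_t(z)=\langle z\rangle_{t^{1/\alpha}}$, we have $\prt_tg_t=\La g_t$ and
\begin{equation}\label{g}
g_t\asymp t\rho_t^{-d-\alpha},\qquad|\prt_t^j\nabla^kg_t|\le C_{j,k}\,t^{-j}\rho_t^{-k}g_t,\quad j,k\ge0.
\end{equation}
The first bound is from \cite{BG}. By subordination, the radial profiles in dimensions $d$ and $d+2$ satisfy $\prt_rg_t^{[d]}(r)=-2\pi r\,g_t^{[d+2]}(r)$, which gives the second bound for $j=0$ (cf.\ \cite{BJ}). The scaling identity $\alpha t\,\prt_tg_t=-d\,g_t-(z,\nabla g_t)$ then gives it for all $j$.

\section{Proofs of Theorem~\ref{t1} and Theorem~\ref{t2}}\label{s4}

\subsection{The coupling}\label{s41}

Let $P^\eps_t$ be the transition function of the equation with coefficients $b_\eps,\sigma_\eps$, given by (F1).

\begin{prop}\label{main}
Assume that $\alpha(1-\eta)<1$, which is automatic for $\alpha\le1$. Then there is $\mu>0$ such that, for every weak solution $X$ of \eqref{SDE} and every bounded Lipschitz $f$,
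\[
|\E f(X_t)-\E P^\eps_tf(X_0)|\le C_fe^{Ct}\eps^\mu,\qquad t\ge0,\quad\eps\in(0,1].
\]
The constants do not depend on $X$.
\end{prop}

\begin{proof}
By \eqref{balance} and the assumption, we can choose $\beta$ with
\[
\max\{1-\gamma,\ \alpha(1-\eta)\}<\beta<\min\{1,\alpha\}.
\]
Put $\mu=\min\{\beta-1+\gamma,\ \beta-\alpha+\alpha\eta\}\in(0,\beta]$. Since $2^\beta<2$, we can also choose $\kappa\in(0,1/2)$ with
\begin{equation}\label{kappa}
(2\kappa)^\beta+(2+2\kappa)^\beta<2.
\end{equation}

\emph{Step 1: construction.} For $x,y\in\rd$ write $w=x-y$ and $\sigma_\pm=\sigma(x)\pm\sigma_\eps(y)$. Define
\[
S(x,y)=\big\{z:\ |w+\sigma_+z|<\kappa|w|\ \text{ or }\ |w-\sigma_+z|<\kappa|w|\big\}\quad\text{if }\kappa|w|\ge\eps,
\]
and $S(x,y)=\emptyset$ otherwise. This set is symmetric. On the probability space of $X$, consider the system
\begin{gather*}
dY_t=b_\eps(Y_t)\,dt+\sigma_\eps(Y_{t-})\,dZ'_t,\qquad Y_0=X_0,\\
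Z'_t=Z_t-2\sum_{s\le t}\Delta Z_s\,\one\{\Delta Z_s\in S(X_{s-},Y_{s-})\}.
\end{gather*}
Every $z\in S(x,y)$ has $|z|>\eps/(2\sup\sigma)$, and the jumps of $Z$ of this size do not accumulate. Between them, the system is a Lipschitz equation driven by $Z$. At each of them, it prescribes $\Delta Y_t$ in terms of $X_{t-}$, $Y_{t-}$ and $\Delta Z_t$. So an adapted solution is obtained by passing from one such jump to the next.

Since $S$ is symmetric, $Z'=I^H$ with the even function $H_t(z)=1-2\cdot\one_{S(X_{t-},Y_{t-})}(z)$. By Lemma~\ref{noise}, $Z'$ is an $(\F_t)$-L\'evy process with the law of $Z$. By (F1),
\begin{equation}\label{lawY}
\E f(Y_t)=\E P^\eps_tf(X_0).
\end{equation}

\emph{Step 2: the distance.} Let $W=X-Y$, $\rho=\langle w\rangle_\eps$ and $\varphi(w)=\rho^\beta$. A jump $z$ of $Z$ moves $W$ by $\sigma_+z$ if $z\in S$, and by $\sigma_-z$ otherwise. By \eqref{ito}, $\varphi(W_t)-\int_0^t\cG(X_s,Y_s)\,ds$ is a local martingale, where
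\[
\cG=(b(x)-b_\eps(y),\nabla\varphi(w))+\frac12\int_{S^c}D_{\sigma_-z}\varphi(w)\,\nu(dz)+\frac12\int_SD_{\sigma_+z}\varphi(w)\,\nu(dz).
\]
By \eqref{ass} and \eqref{moll}, $|b(x)-b_\eps(y)|\le C\rho^\gamma$ and $|\sigma_-|\le C\rho^\eta$. So the first term is at most $C\rho^{\beta-1+\gamma}$. By the scaling of $\nu$ and Lemma~\ref{frac}(a), the second is at most
\[
|\sigma_-|^\alpha\int|D_u\varphi(w)|\,\nu(du)\le C\rho^{\beta-\alpha+\alpha\eta}.
\]
For the third term, let $\kappa|w|\ge\eps$, so that $\rho\asymp|w|$, and let $z\in S$. One of the vectors $w\pm\sigma_+z$ is shorter than $\kappa|w|$. Their sum is $2w$, so the other is shorter than $(2+\kappa)|w|$. Since $|v|\le\langle v\rangle_\eps\le|v|+\kappa|w|$ for all $v$, \eqref{kappa} gives
\[
D_{\sigma_+z}\varphi(w)\le\big[(2\kappa)^\beta+(2+2\kappa)^\beta-2\big]|w|^\beta\le-c\rho^\beta.
\]
By scaling and rotation invariance, $\nu(S)=c\,\sigma_+^\alpha|w|^{-\alpha}\ge c\rho^{-\alpha}$. Altogether,
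\begin{equation}\label{key}
\cG\le\rho^{\beta-\alpha}\big(C\rho^{\alpha+\gamma-1}+C\rho^{\alpha\eta}-c\,\one\{\kappa|w|\ge\eps\}\big).
\end{equation}

If $\kappa|w|<\eps$, then $\rho\asymp\eps$ and $\cG\le C\eps^\mu$. Suppose $\kappa|w|\ge\eps$. By \eqref{balance}, the right-hand side of \eqref{key} is negative for $\rho\le r_0$, where $r_0>0$ does not depend on $\eps$. For $\rho>r_0$ it is at most $C\rho^\beta$, because $\gamma,\eta\le1$. In all cases,
\[
\cG\le C(\varphi(w)+\eps^\mu).
\]
Therefore $e^{-Ct}(\varphi(W_t)+\eps^\mu)$ is a non-negative local supermartingale, hence a supermartingale. As $\varphi(W_0)=\eps^\beta\le\eps^\mu$, we obtain
\[
\E|X_t-Y_t|^\beta\le\E\varphi(W_t)\le2e^{Ct}\eps^\mu.
\]
A bounded Lipschitz function is $\beta$-H\"older, so \eqref{lawY} completes the proof.
\end{proof}

\subsection{Weak uniqueness and the semigroup properties}\label{s42}

Existence follows from (F1) and (F2), applied to $b_\eps,\sigma_\eps$. For uniqueness it suffices to find Markov kernels $P_t$ such that
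\begin{equation}\label{onedim}
\E f(X_t)=\E P_tf(X_0)\quad\text{for every weak solution $X$ and bounded Borel $f$.}
\end{equation}
Indeed, if $\Omega'\in\F_s$ has positive probability, then $X_{s+\cdot}$ is a weak solution under $\P(\cdot\mid\Omega')$, with noise $Z_{s+\cdot}-Z_s$. So \eqref{onedim} gives $\E[f(X_{s+t})\mid\F_s]=P_tf(X_s)$. Thus $X$ is a Markov process with transition function $P_t$, and its law is determined by that of $X_0$.

Suppose first that $\alpha(1-\eta)<1$. Let $P_t(x,\cdot)$ be the law at time $t$ of some solution started at $x$. By Proposition~\ref{main}, $P^\eps_tf\to P_tf$ uniformly for bounded Lipschitz $f$. Hence $P_t$ is a kernel, and \eqref{onedim} holds for such $f$, and so for all bounded Borel $f$.

In the remaining case $\alpha>1$, and we change time. Let $t(u)$ be the inverse of $\int_0^ta(X_s)\,ds$. By Lemma~\ref{noise} with $H_t=\sigma(X_{t-})$, the process $\widehat X_u=X_{t(u)}$ is a weak solution of
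\[
d\widehat X_u=(b/a)(\widehat X_u)\,du+d\widehat Z_u.
\]
This equation satisfies \eqref{ass} and \eqref{balance} with $(\gamma\wedge\eta,1)$ in place of $(\gamma,\eta)$, so it belongs to the first case. Thus $\widehat X$ is a Markov process with a prescribed transition function. Since $t(u)=\int_0^udv/a(\widehat X_v)$, the process $X$ is a fixed measurable function of $\widehat X$. This gives \eqref{onedim} again.

It remains to check the semigroup properties. By (F2) and uniqueness, the law of $X$ depends continuously on the starting point. Since $X$ has no fixed times of discontinuity, $P_tf$ is continuous for $f\in C_\infty$. It\^o's formula gives
\begin{equation}\label{dynkin}
P_tf-f=\int_0^tP_sLf\,ds,\qquad f\in C^2_b.
\end{equation}
Applied to a smooth cut-off at scale $R$ around $x$, this yields $\P_x(|X_t-x|\ge R)\le Ct(R^{-1}+R^{-\alpha})$. Hence $P_tC_\infty\subset C_\infty$. For $f$ in the dense subspace $C^2_\infty$ we have $Lf\in C_\infty$. So \eqref{dynkin} shows first that the semigroup is strongly continuous, and then that its generator extends $(L,C_\infty^2)$. Theorem~\ref{t1} is proved. \qed

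\subsection{The barriers}\label{s43}

From here on, times range over a bounded interval and constants may depend on it. They never depend on $x$, $y$ or the curves chosen. Fix $y$, and let $\theta$ be any solution of
\[
\theta_t'=-b_{t^{1/\alpha}}(\theta_t),\qquad\theta_0=y,
\]
which exists by Peano's theorem. (The mollification matters only in Section~\ref{s5}.) For a parameter $s\in[0,1]$ and $t+s>0$, write
\[
\tau=t+s,\qquad z=x-\theta_t,\qquad\rho=\rho_\tau(z),\qquad G=g_{a(y)\tau}(z).
\]
By \eqref{ass} and \eqref{moll},
\begin{equation}\label{freeze}
|b(x)+\theta'_t|\le C\rho^\gamma,\qquad|a(y)-a(\theta_t)|\le C\tau^\chi.
\end{equation}
We shall often use $\rho\ge\tau^{1/\alpha}$, which gives $\rho^{\gamma-1}\le\tau^{\delta-1}$ and $\rho^{\chi-\alpha}\le\tau^{\chi/\alpha-1}$.

Let $\psi(r)=r^\chi/(1+r^\chi)\asymp r^\chi\wedge1$. By \eqref{ass}, there is $M$ such that
\begin{equation}\label{M}
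|\log a(x)-\log a(x')|\le M\psi(|x-x'|),\qquad x,x'\in\rd.
\end{equation}

\begin{lem}\label{barrier}
For $K$ large enough, the functions $Q^\pm_t(x)=G\exp\{\pm(K\tau^\zeta+M\psi(\rho))\}$ satisfy
\[
(\prt_t-L)Q^+\ge0\ge(\prt_t-L)Q^-.
\]
\end{lem}

\begin{proof}
Put $m=e^{\pm M\psi(\rho)}\asymp1$, regarded as a function of $(\tau,z)$. Since $r|\psi'|+r^2|\psi''|\le C\psi$,
\[
|m-1|+\rho|\nabla m|+\rho^2|\nabla^2m|\le C(\rho^\chi\wedge1),\qquad|\prt_\tau m|\le C\rho^{\chi-1}\tau^{1/\alpha-1}\le C\tau^{\chi/\alpha-1}.
\]
Using $\prt_\tau G=a(y)\La G$, we compute
\begin{align*}
(\prt_t-L)(mG)={}&\big(m\,a(\theta_t)-a(x)\big)\La G+m\big(a(y)-a(\theta_t)\big)\La G+G\,\prt_\tau m\\
&-\big(b(x)+\theta_t',\nabla(mG)\big)-a(x)\La\big((m-1)G\big).
\end{align*}
By \eqref{g} and \eqref{freeze}, the second, third and fourth terms are bounded in modulus by $C\tau^{\chi-1}G$, $C\tau^{\chi/\alpha-1}G$ and $C\tau^{\delta-1}G$. For the fifth, apply Lemma~\ref{frac}(c) to $(m-1)G/(C\tau)$, with $\eps=\tau^{1/\alpha}$ and $\lambda=\chi-d-\alpha$. This gives the bound $C\tau^{\chi/\alpha}\rho^{-d-\alpha}\le C\tau^{\chi/\alpha-1}G$.

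The first term is not small, but it has the right sign up to a small error. By \eqref{M} and $|z|\le\rho$,
\[
0\le\pm\big(m\,a(\theta_t)-a(x)\big)\le C\rho^\chi,
\]
while $\La G\ge-C\rho^{-\alpha}G$ by Lemma~\ref{frac}(b). So $\pm$ the first term is at least $-C\tau^{\chi/\alpha-1}G$.

Altogether, $\pm(\prt_t-L)(mG)\ge-C\tau^{\zeta-1}mG$. It suffices to take $K\ge C/\zeta$.
\end{proof}

If $F_t(x)$ is $C^1$ in $t$ and $C^2$ in $x$, and is bounded together with these derivatives, It\^o's formula gives
\begin{equation}\label{duhamel}
F_t=P_{t-r}F_r+\int_r^tP_{t-v}(\prt_v-L)F_v\,dv.
\end{equation}
For $s>0$ define
\[
p^s_t(x,y)=\E_x\,g_{a(y)s}(X_t-y).
\]
Then $Q_0^-\le p_0^s(\cdot,y)\le Q_0^+$. By \eqref{duhamel} and Lemma~\ref{barrier}, $P_tQ_0^+\le Q_t^+$ and $P_tQ_0^-\ge Q_t^-$. Hence
\begin{equation}\label{sandwich}
Q_t^-(x)\le p_t^s(x,y)\le Q^+_t(x).
\end{equation}

\subsection{The transition density}\label{s44}

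Define
\[
U_t(x)=g_{a(y)t}(x-\theta_t),\qquad\cE_t(x)=\big(t^\zeta+\rho_t(x-\theta_t)^\chi\wedge1\big)U_t(x).
\]
Since $\chi<\alpha$, we have $\|\cE_t\|_{L^1}\le Ct^\zeta$.

Let $f$ be continuous with compact support. The substitution $y=x'+s^{1/\alpha}u$ shows that $\int g_{a(y)s}(x'-y)f(y)\,dy\to f(x')$ boundedly as $s\to0$. Hence $p_t^s(x,y)\,dy\to P_t(x,dy)$ vaguely. By \eqref{sandwich}, it follows that $P_t(x,dy)\le Ct^{-d/\alpha}dy$.

For $s\le h^2\le1$, \eqref{sandwich} and \eqref{g} give
\[
\|p^s_h(\cdot,y)-U_h\|_{L^1}\le C(h^\zeta+s/h)\le Ch^\zeta.
\]
Since $p_t^s(\cdot,y)=P_{t-h}p^s_h(\cdot,y)$, we conclude that
\[
|p_t^s(x,y)-p_t^{s'}(x,y)|\le C(t-h)^{-d/\alpha}h^\zeta,\qquad s,s'\le h^2,\quad h<t.
\]
So $p^s$ converges as $s\to0$, uniformly on $[t_0,T]\times\rd\times\rd$ for each $t_0>0$. Each $p^s$ is jointly continuous by Theorem~\ref{t1}, because $y\mapsto g_{a(y)s}(\cdot-y)$ is continuous into $C_\infty$. The limit $p$ is therefore a continuous transition density. It satisfies $p_t(\cdot,y)=P_{t-r}p_r(\cdot,y)$, and \eqref{sandwich} becomes
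\begin{equation}\label{pU}
p_t(x,y)\asymp U_t(x),\qquad|p_t(x,y)-U_t(x)|\le C\cE_t(x).
\end{equation}

It remains to replace $U$ by $\wt p$. Let $\upsilon\in\Upsilon(x)$. The curve $w_r=\upsilon_r-\theta_{t-r}$, $0\le r\le t$, joins $x-\theta_t$ to $\upsilon_t-y$, and
\[
|w_r'|\le C\rho_t(w_r)^\gamma\le Ct^{\delta-1}\rho_t(w_r).
\]
By Gronwall's inequality, with $\rho=\rho_t(x-\theta_t)$,
\begin{equation}\label{flow}
\rho_t(w_r)\asymp\rho,\qquad|w_r'|\le Ct^{\delta-1}\rho.
\end{equation}
In particular,
\begin{equation}\label{equiv}
U_t(x)\asymp\wt p_t(x,y),\qquad\cE_t(x)\asymp\big(t^\zeta+|y-\upsilon_t|^\chi\wedge1\big)\wt p_t(x,y).
\end{equation}
Since $|x-y|\le\rho+Ct$, we also have
\begin{equation}\label{axy}
|a(x)-a(y)|\le C(t^\chi+\rho^\chi\wedge1).
\end{equation}
Now move the space argument of $g$ along $w_r$, and its time argument from $a(y)t$ to $a(x)t$. By \eqref{g}, \eqref{flow} and \eqref{axy},
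\begin{equation}\label{tune}
\big|(\prt^j_t\nabla^kg)_{a(y)t}(x-\theta_t)-(\prt^j_t\nabla^kg)_{a(x)t}(\upsilon_t-y)\big|\le Ct^{-j}\rho^{-k}\cE_t(x).
\end{equation}
Theorem~\ref{t2} follows from \eqref{pU}, \eqref{equiv} and the case $j=k=0$ of \eqref{tune}. \qed

\section{Proof of Theorem~\ref{t3}}\label{s5}

We keep the notation of Section~\ref{s44}, and regard $p_t=p_t(\cdot,y)$ as a function of $x$. Write $\Delta_hF_t=(F_{t+h}-F_t)/h$. We shall bound $\Delta_hp_t$ in terms of itself with a small constant. Note that $t^{-1}+t^{-1/\alpha}\asymp t^{-\omega}$. Hence, by \eqref{g} and the boundedness of $\theta'$,
\begin{equation}\label{shift}
U_{t+h}\asymp U_t,\qquad\cE_{t+h}\asymp\cE_t\qquad\text{for }0\le h\le t^\omega.
\end{equation}

\begin{lem}\label{PE}
We have $P_{t-r}\cE_r\le C\cE_t$ for $0<r\le t$, and $P_{t-r}\cE_r\le C(r/t)^\zeta U_t$ for $0<r\le t/2$.
\end{lem}

\begin{proof}
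For $s=0$ the function $Q^+-Q^-$ is comparable to $\cE$, and it is a supersolution by Lemma~\ref{barrier}. So the first claim follows from \eqref{duhamel}.

For the second, put $\xi=\upsilon_{t-r}-\theta_r$. By \eqref{flow}, $g_t(\xi)\asymp U_t(x)$, and by Theorem~\ref{t2}, $p_{t-r}(x,x')\asymp g_t(x'-\upsilon_{t-r})$. Split $\int p_{t-r}(x,x')\cE_r(x')\,dx'$ into two parts. Where $|x'-\theta_r|\le\rho_t(\xi)/2$, we have $p_{t-r}(x,x')\le Cg_t(\xi)$, and we use $\|\cE_r\|_{L^1}\le Cr^\zeta$. Elsewhere $\cE_r(x')\le Cr\rho_t(\xi)^{-d-\alpha}\le C(r/t)g_t(\xi)$, and we use that $p_{t-r}(x,\cdot)$ has mass one.
\end{proof}

With $G=g_{a(y)t}$ evaluated at $x-\theta_t$, put
\[
\Phi_t=(\prt_t-L)U_t=(a(y)-a(x))\La G-(b(x)+\theta'_t,\nabla G).
\]
By \eqref{g}, each differentiation of $G$, $\La G$ or $\nabla G$ in $t$ costs a factor $C(t^{-1}+\rho^{-1})\le Ct^{-\omega}$. By \eqref{moll}, $|\theta_t''|\le Ct^{\gamma/\alpha-\omega}$, so $|(\theta_t'',\nabla G)|\le Ct^{\delta-1-\omega}U_t$. Together with \eqref{freeze} and \eqref{axy}, this gives
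\begin{equation}\label{Phi}
|\prt_tU_t|\le Ct^{-\omega}U_t,\qquad|\Phi_t|\le Ct^{-1}\cE_t,\qquad|\prt_t\Phi_t|\le Ct^{-1-\omega}\cE_t.
\end{equation}
Also, for each $r>0$ the derivatives $\prt_t^2U$ and $\prt_t^2\Phi$ are bounded for $t\ge r$, uniformly in $x,y$.

Let $e_t=p_t-U_t$. By \eqref{duhamel}, $e_t=P_{t-r}e_r-\int_r^tP_{t-v}\Phi_v\,dv$. Subtracting this identity from the one at time $t+h$, we get
\begin{equation}\label{diff}
\begin{gathered}
\Delta_hp_t=\Delta_hU_t+(\Delta_hP_{t-r})e_r-R,\\
R=\frac1h\int_r^{r+h}P_{t+h-v}\Phi_v\,dv+\int_r^tP_{t-v}\Delta_h\Phi_v\,dv.
\end{gathered}
\end{equation}
If $r\le t/2$ and $h\le r^\omega$, then \eqref{shift}, \eqref{Phi} and Lemma~\ref{PE} give
\begin{equation}\label{R}
|R|\le C\Big(r^{-1}+\int_r^tv^{-1-\omega}dv\Big)\cE_t\le Cr^{-\omega}\cE_t.
\end{equation}

\emph{Step 1: the difference quotients are bounded.} Let $\Gamma_h$ be the supremum of $t^\omega|\Delta_hp_t|/p_t$ over all $x,y$ and all $t\le T$ with $t^\omega\ge h$. By \eqref{pU} and \eqref{shift}, this ratio is at most $Ct^\omega/h$, so $\Gamma_h<\infty$.

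Take $\vartheta\in(0,1/2]$ and $r=\vartheta t$. If $h>r^\omega$, the ratio is at most $C\vartheta^{-\omega}$. If $h\le r^\omega$, then \eqref{pU} and Lemma~\ref{PE} give
\begin{equation}\label{small}
|(\Delta_hP_{t-r})e_r|\le C\Gamma_ht^{-\omega}P_{t-r}\cE_r\le C\Gamma_ht^{-\omega}\vartheta^\zeta p_t.
\end{equation}
The other two terms in \eqref{diff} are at most $C\vartheta^{-\omega}t^{-\omega}p_t$ in modulus. Thus $\Gamma_h\le C\vartheta^{-\omega}+C\vartheta^\zeta\Gamma_h$, with $C$ independent of $\vartheta$ and $h$. Choosing $\vartheta$ small, we obtain $\Gamma_h\le C$.

\emph{Step 2: they converge.} Let $t\in[t_0,T]$, and fix $r\le t_0/2$. By \eqref{small}, the middle term in \eqref{diff} is at most $C(t_0)r^\zeta$ in modulus for all small $h$. As $h\to0$, the remaining part $\Delta_hU_t-R$ converges uniformly in $(t,x,y)$ to
\[
\prt_tU_t-P_{t-r}\Phi_r-\int_r^tP_{t-v}\prt_v\Phi_v\,dv.
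\]
Here we use the boundedness of $\prt_t^2U$, $\prt_t\Phi$, $\prt_t^2\Phi$ and, for the first integral in $R$, Step~1. Since $r$ is arbitrarily small, the continuous functions $\Delta_hp$ form a uniformly Cauchy family as $h\to0$. So $p$ has a continuous right derivative in $t$, and is therefore continuously differentiable in $t$. By Step~1, $|\prt_tp_t|\le Ct^{-\omega}p_t$.

\emph{Step 3: the residue.} Take $r=t/2$ in \eqref{diff} and let $h\to0$. By \eqref{R}, the first inequality in \eqref{small} and Lemma~\ref{PE},
\[
|\prt_tp_t-\prt_tU_t|\le Ct^{-\omega}(P_{t/2}\cE_{t/2}+\cE_t)\le Ct^{-\omega}\cE_t.
\]
Finally, we compare
\begin{align*}
\prt_tU_t&=a(y)(\prt_tg)_{a(y)t}(x-\theta_t)-\big(\theta_t',\nabla g_{a(y)t}(x-\theta_t)\big),\\
\prt_t\wt p_t&=a(x)(\prt_tg)_{a(x)t}(\upsilon_t-y)+\big(b(\upsilon_t),\nabla g_{a(x)t}(\upsilon_t-y)\big).
\end{align*}
The second formula and \eqref{g} give $|\prt_t\wt p_t|\le Ct^{-\omega}\wt p_t$. By \eqref{axy} and \eqref{tune}, exchanging the factors $a(y)$, $a(x)$ and the arguments of $g$ costs at most $Ct^{-\omega}\cE_t$. Since $|\theta_t-\upsilon_t|\le\rho+Ct$, replacing $-\theta_t'$ by $b(\upsilon_t)$ costs at most
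\[
C(\rho^\gamma+t^\gamma)\rho^{-1}U_t\le C(t^{\delta-1}+t^{\gamma-1/\alpha})U_t\le Ct^{\delta-\omega}U_t\le Ct^{-\omega}\cE_t.
\]
We used here that $\gamma-1/\alpha\ge\delta-\omega$. For $\alpha\ge1$ this reads $\gamma\ge\gamma/\alpha$, and for $\alpha<1$ it reads $\gamma\ge\delta$. Thus $|\prt_tp_t-\prt_t\wt p_t|\le Ct^{-\omega}\cE_t$, and \eqref{equiv} completes the proof. \qed

\end{document}
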